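\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\K}{\overline{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{The Euclidean Window of $\Q(\sqrt{69}\,)$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without any use of a computer, of the theorem of
Cavallar and Lemmermeyer on the Euclidean window and the weighted Euclidean
minima of $\Q(\sqrt{69}\,)$. The same method yields the first two minima
of the ordinary norm.
\end{abstract}

\section*{Introduction}

Let $\OO$ be the ring of integers of $K=\Q(\sqrt{69}\,)$, let $\fp$ be the
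prime ideal above $23$, and let $v$ be its valuation, so that $v(23)=2$.
For $c>0$ the {\em weighted norm} of Lenstra \cite{Len} is
$$ f_c(\alpha)=|N\alpha|\,(c/23)^{v(\alpha)},\qquad f_c(0)=0. $$
A coset of $\OO$ will be called a {\em class}. We write $M(\xi,f_c)$ for
the infimum of $f_c$ on the class of $\xi\in K$. The supremum $M_1(f_c)$
of these numbers is the {\em Euclidean minimum}; it is {\em isolated} if
it is not a limit of smaller values $M(\xi,f_c)$. The function $f_c$ is
Euclidean if $M(\xi,f_c)<1$ for all $\xi\in K$ and if $f_c(\OO)$ has
finitely many elements below any bound; the second condition clearly holds
for $c>1$. The weights for which $f_c$ is Euclidean form the
{\em Euclidean window} $w(\fp)$. For the ordinary norm, the infimum
$M(\xi)$ of $|N|$ on $\xi+\OO$ makes sense for every $\xi$ in
$\K=K\otimes\R$.

Clark \cite{Cl} (see also Niklasch \cite{Nik}) proved with the help of a
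computer that $w(\fp)$ is not empty. Cavallar and Lemmermeyer
\cite[Theorem 5.1]{CL} determined $w(\fp)$ and $M_1(f_c)$, and found that
for large $c$ the minimum is irrational and not isolated. They cover a
fundamental domain by machine, follow the remaining rectangles under the
fundamental unit in the manner of Barnes and Swinnerton-Dyer \cite{BSD},
and finish with a $23$-adic logarithm. A second covering gives the first
two minima of the ordinary norm \cite[Theorem 4.1]{CL}. We know of no
other proofs of these two theorems. Cardon's recent determination of a
Euclidean window of $\Z[\sqrt{14}\,]$ \cite{Car} also rests on a machine
covering.

Here both theorems are proved from scratch. We regard a point of $\K$ as
a solution of the recursion $a_{n-1}+a_{n+1}=25a_n$. The coverings are
replaced by one application of the triangle inequality to two adjacent
rows of a class (Proposition \ref{Prow}). It leads to the inequality
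$25y_n-y_{n-1}-y_{n+1}\ge 8$ for the distances $y_n$ from $a_n$ to the
nearest integer, and the exact minimum is found by looking at the largest
$y_n$. We also show that $M_1(f_c)=\infty$ for $c<23$, a range which the
proof in \cite{CL} does not discuss. The main result is Theorem \ref{Tw};
for $c\ge23$ its proof is independent of Section \ref{Snorm}.

Several ideas are borrowed. Arguing with rows of lattice points is
classical for norm-Euclidean fields (cf.\ Oppenheim \cite{Opp}). Looking
for two remainders that are incongruent modulo $\fp$ is due to Lenstra
and Clark. The use of units to bound the points that must be inspected
goes back to \cite{BSD}, and series like the one in Lemma \ref{Lsum} are
standard in the coding of orbits (cf.\ Ramsey \cite{Ram} and \cite{Car}).
The points $Q_r$ and $R_r$ below are, up to symmetry, translation and
numbering, those found in \cite{CL}.

\section{Coordinates in $\Q(\sqrt{69}\,)$}

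Put $\delta=\sqrt{69}$ and $\eps=\frac12(25+3\delta)$, so that
$\eps+\eps^{-1}=25$ and $\eps-\eps^{-1}=3\delta$. The two real embeddings
identify $\K$ with $\R^2$. For $\alpha=(\alpha_1,\alpha_2)$ we have
$N\alpha=\alpha_1\alpha_2$, the conjugate is
$\alpha'=(\alpha_2,\alpha_1)$, and the numbers
$$ a_n=(\eps^{-n}\alpha_1-\eps^{n}\alpha_2)/\delta \qquad (n\in\Z)$$
satisfy $a_{n-1}+a_{n+1}=25a_n$. Let $[a,b]$ denote the point with $a_0=a$
and $a_1=b$. Explicitly, $[a,b]=(x+t,x-t)$ with $t=a\delta/2$ and
$x=(25a-2b)/6$; we call $x$ the {\em abscissa}. Thus
$$ N[a,b]=x^2-t^2=-\tfrac19F(a,b),\qquad F(a,b)=25ab-a^2-b^2. $$
The elements $1=[0,-3]$ and $\frac12(7+\delta)=[1,2]$ form a basis of
$\OO$, and $F(a,b)=23ab-(a-b)^2$. Therefore
$$ \OO=\{[a,b]: a,b\in\Z,\ 3\mid a+b\},\qquad
   \fp=\{[a,b]\in\OO: 23\mid a-b\}. $$
Congruences between points are modulo $\OO$ unless we say otherwise.

The {\em symmetries} $\alpha\mapsto\pm\eps^n\alpha$ and
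$\alpha\mapsto\pm\eps^n\alpha'$ preserve $K$, $\OO$, $N$ and $v$. They
act on $(a_n)$ by shifts, reversals and change of sign. Among them are
$$ \eps^{-1}[a,b]=[b,25b-a],\qquad [a,b]\mapsto[b,a],\qquad
   [a,b]\mapsto[a,25a-b]. $$
The last one, the {\em mirror}, changes the sign of the abscissa. The
images of a class under the symmetries form its {\em orbit}.

The points of a class with first coordinate $a$ form its {\em row} $a$.
Their abscissae fill a residue class modulo $1$, and their second
coordinates fill one modulo $3$. The {\em heights} of the class of $\alpha$ are
the numbers $y_n=\|a_n\|$, where $\|\cdot\|$ is the distance to the
nearest integer. One of the classes $\pm\eps^{-n}\alpha+\OO$ has a row
$y_n$. Conversely, if $[a,b]$ lies in any class of the orbit, then $\|a\|$
is a height, and the two neighbouring heights are $\|b\|$ and $\|25a-b\|$.

Two facts follow at once from the description of $\OO$:
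\begin{enumerate}
\item[(A)] If $25y-y^--y^+$ is an integer $\equiv2\bmod3$, then
 $\eps^{-1}[y^-,1+y]\equiv[y,1+y^+]$.
\item[(B)] If $0<y,z<1$, then $[y-1,z-1]$ is the only point congruent to
 $[y,1+z]$ in the square $S=\{[a,b]:|a|,|b|<1\}$.
\end{enumerate}
Both partial derivatives of $F$ are positive on the convex cone $\Gamma$
given by $a>0$, $\frac2{25}<\frac ba<\frac{25}2$. Hence $F$ is strictly
increasing on $\Gamma$ for the componentwise order. Note that $\Gamma$
contains all $(a,b)$ with $\frac15\le a,b\le2$.

All the minima in this paper are values of one function, which is affine
because $F(1,\eps^{-1})=0$:
$$ g(u)=\tfrac19F\big(\tfrac{15}{23}-u,\tfrac{15}{23}-\eps^{-1}u\big)
       =\tfrac{25}{23}-\tfrac53(1+\eps^{-1})u. $$
With $\theta=\frac{30}{23(\eps+1)}=0.0502\ldots$ we put
$$ \lambda=g(1/\delta)=\frac{165-15\delta}{46}=0.87827\ldots,\qquad
   \kappa=g(\theta)=\frac{75\delta-600}{23}=0.99986\ldots. $$
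In particular $9\lambda>7.9$ and $9\kappa>8.998$.

\begin{lem}\label{Lsum}
If $(y_n)_{n\in\Z}$ is bounded and $d_n=25y_n-y_{n-1}-y_{n+1}-8$, then
$$ y_n=\frac8{23}+\frac1{3\delta}\sum_{j\in\Z}d_j\,\eps^{-|n-j|}. $$
\end{lem}

\begin{proof}
The difference of the two sides is a bounded solution of
$a_{n-1}+a_{n+1}=25a_n$, and so it vanishes.
\end{proof}

\begin{lem}\label{Lred}
If $|N\alpha|<\frac{25}{23}$ and all heights of the class of $\alpha$ are
at least $\frac8{23}$, then $\eps^n\alpha\in S$ for some $n\in\Z$.
\end{lem}

\begin{proof}
We need two consecutive $a_n$ of absolute value less than $1$. Since
$|a_n|\ge\frac8{23}$ for all $n$, neither component of $\alpha$ vanishes,
and $|a_n|\to\infty$ as $n\to\pm\infty$. After a symmetry we may assume
that $a=a_0=\min|a_n|$ and that $b=a_1\le\frac{25}2a$. Suppose that
$|b|\ge1$; then $|b|\ge\frac{31}{23}$. If $b>0$, then $(a,b)$ lies in the
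closure of $\Gamma$, and
$F(a,b)\ge F(\frac8{23},\frac{31}{23})=\frac{225}{23}$. If $b<0$, then
$|F(a,b)|>25a|b|>\frac{225}{23}$. Both contradict the hypothesis, so
$a\le|b|<1$.
\end{proof}

\begin{lem}\label{Lval}
We have $v(\eps^r-1)=1+v(r)$ for all $r\ge1$.
\end{lem}

\begin{proof}
For $r=1$ use $N(\eps-1)=-23$. If $v(\gamma)\ge1$ and $\ell$ is a prime
number, the binomial theorem gives $v((1+\gamma)^\ell-1)=v(\ell\gamma)$.
Now use induction on the number of prime factors of $r$.
\end{proof}

As a first application take $\rho=\frac4{23}\delta$. Here $v(\rho)=-1$,
$\eps\rho\equiv\rho$ and $\rho'=-\rho$, so the orbit consists of the
classes of $\pm\rho$. Moreover $\rho+1=[\frac8{23},1+\frac8{23}]$, and
all heights equal $\frac8{23}$. By (B) and Lemma \ref{Lred},
$M(\rho)=g(0)=\frac{25}{23}$. A negative valuation is the same for all
elements of a class, hence
\begin{equation}\label{Erho}
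 M(\pm\rho,f_c)=25/c\qquad\text{for all } c>0.
\end{equation}

\section{Two rows of a class}

Let $k$ be $\lambda$ or $\kappa$, and call $\alpha$ {\em small} if
$|N\alpha|<k$.

\begin{prop}\label{Prow}
Let $C$ be a class having a row $y$, where $2\sqrt k/\delta\le y\le\frac12$.
Then at least one of the following holds:
\begin{enumerate}
\item[i)] $C$ has a small point in row $y$ with abscissa in $(0,5)$, or
 in row $y-1$ with abscissa in $(-5,0)$;
\item[ii)] $C$ contains a point $[y,1+z]$ such that
\begin{equation}\label{Elens}
 F(y,1+z)\ge9k\qquad\text{and}\qquad F(1-y,1-z)\ge9k.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Put $t_1=y\delta/2$ and $t_2=(1-y)\delta/2$; both are at least $\sqrt k$.
Let $X_1$ be the set of abscissae in row $y$, and $-X_2$ the set of those
in row $y-1$. Then $X_1+X_2=\frac12+\Z$. Let $x_i$ be the largest element
of $X_i$ not exceeding $\sqrt{t_i^2-k}$. If $x_i+1<\sqrt{t_i^2+k}$ for
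$i=1$ or $i=2$, then $0<x_i+1<5$ and $|(x_i+1)^2-t_i^2|<k$, which gives
i). Otherwise
$$ 0<\sqrt{t_i^2+k}-1\le x_i\le\sqrt{t_i^2-k}\qquad(i=1,2). $$
We add these and apply the triangle inequality to the vectors
$(t_i,\sqrt k\,)$:
$$ \tfrac52<\sqrt{\tfrac{69}4+4k}-2\le x_1+x_2<\tfrac\delta2<\tfrac92. $$
Thus $x_1+x_2=\frac72$. The point of row $y$ with abscissa $x_1$ and the
point of row $y-1$ with abscissa $-x_2$ therefore differ by
$\frac12(7+\delta)=[1,2]$, and we can write them as $[y,1+z]$ and
$[y-1,z-1]$. Both have norm at most $-k$, which is (\ref{Elens}).
\end{proof}

\begin{lem}\label{Lsize}
In case ii) we have
$$ \begin{array}{lll} \smallskip
 \frac16<y+z<\frac56, & y>\frac14 & \text{if } k=\lambda,\\
 \frac14<y+z<\frac34, & y>0.31    & \text{if } k=\kappa.
\end{array} $$
\end{lem}

\begin{proof}
If $F(a,b)>0$, then $a$ and $b$ have the same sign and
$F(a,b)\le\frac{23}4(a+b)^2$. Hence $1+y+z$ and $2-y-z$ are at least
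$6\sqrt{k/23}$, which exceeds $\frac76$ for $k=\lambda$ and $\frac54$ for
$k=\kappa$. This gives the bounds on $y+z$. Since $y>\frac15$, we may
use the monotonicity of $F$ to get
$$ 9k\le F(y,1+z)<F(y,\sigma-y)=27y(\sigma-y)-\sigma^2, $$
with $\sigma=\frac{11}6$ or $\sigma=\frac74$ respectively. The right hand
side increases with $y\le\frac12$. It remains to note that
$F(\frac14,\frac{19}{12})<7.4<9\lambda$ and $F(0.31,1.44)=8.9903<9\kappa$.
\end{proof}

\section{The ordinary norm in $\Q(\sqrt{69}\,)$}\label{Snorm}

We begin with the easier of the two theorems.

\begin{thm}[Cavallar and Lemmermeyer]\label{Tn}
We have $M(\pm\rho)=\frac{25}{23}$. Every other class in $\K$ has minimum
at most $\lambda$, with equality exactly for the classes of
$\pm(\rho+(\eps^n,0))$, $n\in\Z$. The points
$Q_r=\rho+1/(\eps^r-1)$ of $K$, $r\ge2$, satisfy $M(Q_r)<\lambda$ and
$\lim M(Q_r)=\lambda$. Thus the second minimum, of $K$ as well as of $\K$,
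equals $\lambda$ and is not isolated.
\end{thm}

In the notation of \cite{CL}, $\rho+(\eps^{-r},0)=P_r$ and
$\rho+(\eps^{r},0)\equiv-P_r'$ for $r\ge0$. Throughout this section
$k=\lambda$.

\begin{claim}\label{Cdig}
If $M(\xi)\ge\lambda$, then for every $n$ the heights of $\xi+\OO$ satisfy
$25y_n-y_{n-1}-y_{n+1}\in\{8,11\}$, and
$\pm\eps^{-n}\xi\equiv[y_n,1+y_{n+1}]$ for a suitable sign.
\end{claim}

Let $C=\pm\eps^{-n}\xi+\OO$ have a row $y=y_n$. No point of $C$ is small.
Looking at a point of this row with $|x|\le\frac12$, we see that
$y\delta/2\ge\sqrt\lambda$. By Proposition \ref{Prow}, $C$ and its mirror
image contain points $[y,1+z]$ and $[y,1+\tilde z]$ satisfying
(\ref{Elens}). The second is congruent to $[y,25y-1-z]$, so
$m=25y-z-\tilde z$ is an integer $\equiv2\bmod3$. Lemma \ref{Lsize} gives
$m+\frac13<27y<m+\frac53$ and $\frac14<y\le\frac12$. Hence
$m\in\{8,11\}$, and every height lies in $(\frac{25}{81},\frac{38}{81})$.
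The bounds on $y+z$ now show that $-\frac{25}{81}<z<1-\frac{38}{81}$.
Since $\|z\|=y_{n+1}$ is a height, we must have $z=y_{n+1}$. In the same
way $\tilde z=y_{n-1}$, and the claim follows.

By Lemma \ref{Lsum} there is a set $J\subseteq\Z$ such that
\begin{equation}\label{EJ}
 y_n=\frac8{23}+\frac1\delta\sum_{j\in J}\eps^{-|n-j|}.
\end{equation}
If $J$ is empty, then $\xi\equiv\pm\rho$. Otherwise we multiply $\xi$ by
a unit so that $0\in J$ and $\xi\equiv[y_0,1+y_1]$. Then
$$ M(\xi)\le\tfrac19F(1-y_0,1-y_1)\le g(1/\delta)=\lambda, $$
and the second inequality is strict unless $J=\{0\}$, that is, unless
$\xi\equiv\rho+(1,0)$. It remains to compute the minima of the points
named in the theorem.

\begin{claim}
Let $J=\{0\}$ or $J=r\Z$ with $r\ge2$, and define $y_n$ by (\ref{EJ}).
Then $\xi=[y_0,1+y_1]$ has minimum $M(\xi)=\frac19F(1-y_0,1-y_1)$.
\end{claim}

Indeed, $\frac8{23}<y_n<\frac{11}{23}$, and
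$\eps^{-n}\xi\equiv[y_n,1+y_{n+1}]$ for all $n$ by (A). By (B) and Lemma
\ref{Lred}, $M(\xi)$ is the infimum of the numbers
$\frac19F(1-y_n,1-y_{n+1})$. It is attained at $n=0$, because $y_n=y_0$
for $n\in J$ and $y_n\le y_1\le y_0$ for $n\notin J$. (For $J=r\Z$, note
that $y_0,\ldots,y_r$ is a convex and symmetric sequence.)

For $J=\{0\}$ we obtain $M(\rho+(1,0))=\lambda$. For $J=r\Z$, summing the
geometric series gives $\xi=\rho+1+\eps^r/(\eps^r-1)\equiv Q_r$. As
$r\to\infty$, the numbers $y_0$ and $y_1$ tend from above to their values
for $J=\{0\}$, so $M(Q_r)$ tends to $\lambda$ from below. This proves
Theorem \ref{Tn}.

\section{The weighted norms in $\Q(\sqrt{69}\,)$}

We now come to the main result. Apart from the value of the minimum for
$c<23$, it is due to Cavallar and Lemmermeyer.

\begin{thm}\label{Tw}
The Euclidean window is $w(\fp)=(25,\infty)$, and
$$ M_1(f_c)=\begin{cases} \infty & \text{if } c<23,\\
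  \max\big\{\frac{25}c,\frac1{23}(-600+75\sqrt{69}\,)\big\}
  & \text{if } c\ge23. \end{cases} $$
This minimum is isolated if and only if
$23\le c<\frac{23}{15}(8+\sqrt{69}\,)$.
\end{thm}

From now on $k=\kappa$. The upper bound comes from the following result.

\begin{prop}\label{Ptwo}
Every class in $K$, other than those of $0$ and $\pm\rho$, contains two
small points whose difference is not in $\fp$.
\end{prop}

Suppose that some class is a counterexample. Then so is every class in its
orbit, and in the next four claims ``class'' and ``height'' refer to this
orbit.

\begin{claim}\label{Czero}
Every height is at least $2\sqrt\kappa/\delta$.
\end{claim}

If not, some class contains a point $\alpha=(x+t,x-t)$ with
$|x|\le\frac12$ and $t^2<\kappa$. This point is small, so $\alpha\pm1$ are
not, and therefore $(1-|x|)^2-t^2\ge\kappa$. It follows that $|x|$ and
$t^2$ are at most $1-\kappa<0.0003$, so both components of $\alpha$ have
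absolute value less than $\frac1{50}$. Those of $\eps\alpha$ are then less
than $\frac12$ in absolute value, and the same argument applies to
$\eps\alpha$. By induction $\eps^n\alpha$ stays bounded as $n\to\infty$.
As $\alpha\in K$, this means $\alpha=0$, which was excluded.

\begin{claim}\label{Cform}
All heights lie in $(0.31,0.44)$. If a class $C$ has a row
$y\in[0,\frac12]$, then $C$ and its mirror image contain, in some order,
points
$$ [y,1+z]\quad\text{and}\quad[y,W-1],\qquad W=25y-z, $$
where (\ref{Elens}) holds and the heights neighbouring $y$ are $z$ and
$s=\|W\|$.
\end{claim}

Suppose that case i) of Proposition \ref{Prow} holds both for $C$ and for
its mirror image. Then $C$ has two small points in the rows $y$, $y-1$
with abscissae in $(-5,5)$; if they are in the same row, their abscissae
have opposite signs. Their difference is $\frac12(m+n\delta)\ne0$ with
$|m|<20$, $|n|\le1$ and $m\equiv n\bmod2$. Thus $23\nmid m$ and the
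difference is not in $\fp$, contrary to our assumption.

So case ii) holds for one of the two classes. By Lemma \ref{Lsize} every
height exceeds $0.31$, and $-\frac14<z<0.44$. Since $\|z\|$ is a height,
we get $z=\|z\|>0.31$ and $y<\frac34-z<0.44$, as claimed.

This gives us a supply of small points. Let $[a,b]$ lie in one of our
classes. Then
\begin{equation}\label{Esmall}
 [a,b] \text{ is small if } [a,b]\in S \text{ and }
 \min\{|a|,|b|\}\le\tfrac12 .
\end{equation}
In fact, one of $|a|$, $|b|$ is less than $0.44$ and the other is less
than $0.69$, so $|F(a,b)|<25\cdot0.44\cdot0.69+0.44^2+0.69^2<8.3$.

\begin{claim}\label{Ceight}
In Claim \ref{Cform} we always have $W>8$.
\end{claim}

Otherwise $7<W<7.69$, since $W>25\cdot0.31-0.44$ and $\|W\|>0.31$. If
$z\le0.36$, then $y=(W+z)/25<0.322$ and
$F(y,1+z)<F(0.322,1.36)<8.995$, contradicting (\ref{Elens}). Hence
$z>0.36$, and $Z=25z-y$ lies in $(8.5,11)$. The class of $[y,1+z]$
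contains the points
$$ [y,z+7],\qquad [y+10,z],\qquad [y-16,z-1], $$
no two of which differ by an element of $\fp$. Taking the mirror image of
the first and multiplying the other two by $\eps^{-1}$, we get
$$ [y,W-7],\qquad [z,Z-10],\qquad [z-1,Z-9]. $$
By (\ref{Esmall}) the first point is small, the second is small if $Z>9$,
and the third is small if $Z\le9$. This contradiction proves the claim.

Consequently $s\le W-8$, that is, $25y_n-y_{n-1}-y_{n+1}\ge8$ for all
$n$. Lemma \ref{Lsum} now shows that the numbers $u_n=y_n-\frac8{23}$
satisfy
\begin{equation}\label{Eu}
 u_n\ge0\qquad\text{and}\qquad u_{n\pm1}\ge\eps^{-1}u_n.
\end{equation}

\begin{claim}\label{Ctype}
In Claim \ref{Cform} we always have $W=8+s$ or $W=10-s$.
\end{claim}

By (\ref{Eu}), $W=25(y+z)-26z<\frac{75}4-\frac{208}{23}<10$. Thus
$8<W<10$, and we only have to exclude $W=9\pm s$.

If $W=9+s$, the class of $[y,W-1]$ contains $[y,s-1]$ and $[y-1,s]$. These
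are small by (\ref{Esmall}) and differ by $[1,-1]\notin\fp$, which is
impossible.

If $W=9-s$, that class contains $[y-1,-s]$, so some class of the orbit
contains $[s,1-y]$. Apply Claim \ref{Cform} and the bounds $8<W<10$ to
the row $s$ of this new class: it contains a point $[s,b]$ with $1<b<2$
or $7<b<9$. But no such $b$ is congruent to $1-y\in(0,1)$ modulo $3$.

\medskip
We can now finish the proof of Proposition \ref{Ptwo}. The heights are
rational numbers with a common denominator, so we may apply Claims
\ref{Cform} and \ref{Ctype} with $y$ equal to the largest height.

If $W=8+s$, then $25y=8+z+s\le8+2y$. By (\ref{Eu}) this forces
$y=z=\frac8{23}$, and our orbit is that of $\rho$, which was excluded.

If $W=10-s$, then $26y\ge10+z$. Put $u=y-\frac8{23}$. By (\ref{Eu}) we have
$z\ge\frac8{23}+\eps^{-1}u$, hence $26u\ge\frac{30}{23}+\eps^{-1}u$.
Since $26-\eps^{-1}=\eps+1$, this says $u\ge\theta$, and in fact
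$u>\theta$ because $\theta$ is irrational. But then
$$ F(1-y,1-z)\le9g(u)<9g(\theta)=9\kappa, $$
contradicting (\ref{Elens}). Proposition \ref{Ptwo} is proved.

\medskip
Of the two points it provides, at least one has $v\le0$, and for
$c\ge23$ this point has $f_c\le|N|$. Hence
\begin{equation}\label{Eup}
 M(\xi,f_c)<\kappa\qquad\text{if } c\ge23,\ \xi\in K,\
 \xi\not\equiv\pm\rho.
\end{equation}

Next we show that (\ref{Eup}) is sharp for $c>23$. We choose the heights
so that the last estimate is nearly an equality. For $r\ge3$ put
$$ y_j=\frac8{23}+\theta\,\frac{\eps^{-j}+\eps^{j+1-r}}{1+\eps^{-r}}
   \qquad(0\le j\le r-1). $$
This sequence is convex, lies in $(\frac8{23},\frac25)$, and satisfies
$$ y_j=y_{r-1-j},\qquad 26y_0-y_1=10,\qquad
   25y_j-y_{j-1}-y_{j+1}=8\quad(0<j<r-1). $$
From $2(\eps^r+\eps)=(\eps+1)(\eps^r+1)-(\eps-1)(\eps^r-1)$ and
$\frac{\eps-1}{\eps+1}=\frac\delta9$ we find
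$$ y_0=1-5h_r,\qquad h_r=\frac{\eps^r-1}{\delta(\eps^r+1)}. $$
The number $h_r$ equals its conjugate, so it is rational, and
$R_r=[-y_0,y_0]$ lies in $K$. It is $y_0$ times the element $[-1,1]$ of
$\OO$, whose norm is $3$.

\begin{claim}\label{Cothers}
Let $\mu_r=\frac19F(1-y_0,1-y_1)$. Every $\alpha\equiv R_r$ with
$|N\alpha|<1$ is either of the form $\pm\eps^nR_r$ or satisfies
$|N\alpha|\ge\mu_r$. Moreover $\lim\mu_r=\kappa$.
\end{claim}

We have $\eps^{-1}R_r=[y_0,10+y_1]\equiv[y_0,1+y_1]$, so (A) gives
$\eps^{-j-1}R_r\equiv[y_j,1+y_{j+1}]$ for $0\le j\le r-2$. One more step
yields
$$\eps^{-r}R_r\equiv\eps^{-1}[y_1,1+y_0]=[1+y_0,35-y_0]\equiv-R_r.$$
Thus the $y_j$ are the heights, and by Lemma \ref{Lred} some
$\pm\eps^n\alpha$ lies in $S$ and is congruent to $R_r$ or to some
$[y_j,1+y_{j+1}]$. In the first case it equals $R_r$, because the only
other candidate, $[1-y_0,y_0-1]$, has norm $3(1-y_0)^2>1$. In the second
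case (B) gives $|N\alpha|=\frac19F(1-y_j,1-y_{j+1})$. This is at least
$\mu_r$, since $y_j$ and $y_{j+1}$ are at most $y_0$ and one of them is at
most $y_1$. Finally $y_0\to\frac8{23}+\theta$ and
$y_1\to\frac8{23}+\eps^{-1}\theta$, so $\mu_r\to g(\theta)=\kappa$.

\begin{claim}\label{Cadic}
For every $m\ge1$ there are arbitrarily large $r$ with $v(R_r)\ge2m$.
\end{claim}

Here a counting argument takes the place of the logarithm in \cite{CL}.
For $r>r'\ge0$ we have
$$ h_r-h_{r'}=\frac{2(\eps^r-\eps^{r'})}{\delta(\eps^r+1)(\eps^{r'}+1)}, $$
so $v(h_r-h_{r'})=v(r-r')$ by Lemma \ref{Lval}. As $h_0=0$, the $h_r$ are
$23$-integral, and $r\mapsto h_r$ induces an injection, hence a bijection,
of $\Z/23^m\Z$ to itself. Thus $5h_r\equiv1\bmod23^m$ for all $r$ in some
residue class, which proves the claim.

\medskip
Now fix $c>23$, and let $r\to\infty$ in such a way that $v(R_r)\to\infty$.
Then $f_c\ge|N|$ on the class of $R_r$, while
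$f_c(\pm\eps^nR_r)=3y_0^2(c/23)^{v(R_r)}\to\infty$. By Claim
\ref{Cothers} and (\ref{Eup}), the minima $M(R_r,f_c)$ tend to $\kappa$
from below.

Together with (\ref{Erho}) and (\ref{Eup}) this gives
$M_1(f_c)=\max\{25/c,\kappa\}$ for $c\ge23$; the points $R_r$ are not
needed at $c=23$, where $25/c>\kappa$. It also shows that the minimum is
isolated precisely when $25/c>\kappa$, that is, when
$c<\frac{23}{15}(8+\delta)$. By (\ref{Erho}), $f_c$ is not Euclidean for
$c\le25$, and since $\kappa<1$ it is Euclidean for $c>25$.

Finally let $c<23$. For $r=23^m$, $m\ge1$, Lemma \ref{Lval} gives
$v(Q_r)=-2m-1$. Hence $M(Q_r,f_c)=(23/c)^{2m+1}M(Q_r)$, and by Theorem
\ref{Tn} these finite values tend to $\infty$. So $M_1(f_c)$ is infinite
and not isolated, and Theorem \ref{Tw} is proved.

\section{An Open Problem}

Proposition \ref{Prow} works because its two bounds for $x_1+x_2$ leave
room for a single value. The same inequalities can be written down in any
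real quadratic field. Can they be used to show, without a computer, that
the window of the prime above $2$ in $\Z[\sqrt{14}\,]$, determined in
\cite{Car}, is not empty?

\end{document}
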